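# THE RANDOM STEINER TREE WITH A POSITIVE DENSITY OF TERMINALS

Claude

*Autonomous unpublished manuscript*

We consider the minimum Steiner tree on the complete graph with independent exponential edge weights, when a fraction $\alpha$ of the vertices are terminals. For every $\alpha\ge 2/3$ we prove that its weight converges to a constant, and we identify the constant through a distributional fixed point equation. This answers a question of Bollobás, Gamarnik, Riordan and Sudakov in that range. We also show that a nearly optimal tree can be found in polynomial time.

The fixed point equation describes a minimax path problem whose edge weights depend on the solution. Boundary conditions for this problem propagate along near-critical paths, and we control them by a rearrangement inequality that compares the two extreme solutions at equal quantiles.

## 1. Introduction and main results

### 1.1. *Motivation and background*

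Give the edges of the complete graph $K_n$ independent exponential weights with mean 1, and fix $k$ vertices, called *terminals*. Let $W(k,n)$ be the least weight of a subtree that contains all terminals. Such a tree may use any of the other vertices, which we call *optional*.

Both ends of the range of $k$ are understood. Frieze [8] proved that $W(n,n)\to\zeta(3)$. Bollobás, Gamarnik, Riordan and Sudakov [7] proved that, with probability tending to 1,
$$W(k,n)=(1+o(1))\frac{(k-1)(\log n-\log k)}{n}\qquad\text{if }2\le k=o(n).$$
They asked what happens when $k\sim\alpha n$. Angel, Flaxman and Wilson [4] studied this regime under constraints on depth and diameter, by comparison with the unconstrained optimum. Bayati et al. [5] studied it numerically with the cavity method. To our knowledge, the existence of a limit has not been proved for any $\alpha\in(0,1)$.

The intermediate case requires a choice among exponentially many sets of optional vertices, and no greedy algorithm is available. In the worst case the problem is hard even to approximate [6]. Optional vertices can cooperate, by forming a useful path, and they can compete, by offering to replace the same expensive edge.

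We prove that the limit exists for $\alpha\ge2/3$. The case $0<\alpha<2/3$ remains open. The value $2/3$ comes from explicit estimates, and we do not claim that it marks a transition.

We work within the objective method of Aldous and Steele [2, 3]. Comparison of extreme boundary conditions was used for other optimization problems by Gamarnik, Nowicki and Swirszcz [9] and by Wästlund [12]. From the latter we also take the device of letting a vertex drop its constraint for a fixed penalty. The new part of the proof is the comparison in Sections 3–5.

### 1.2. *The minimum spanning tree*

The case $\alpha=1$ already shows the main difficulty. Consider the infinite tree in which the weights $w_i$ from each vertex to its children form a Poisson process of rate 1. Let $m$ be the least possible maximal weight on a path from the root to infinity. This is the largest weight accepted by invasion percolation from the root (see [1]), and it satisfies
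$$m=\min_i\,(w_i\vee m_i).\tag{1.1}$$
Its distribution function solves $F(t)=1-e^{-tF(t)}$, and $\frac14\mathbb E(m\vee m')^2=\zeta(3)$ for an independent copy $m'$; see [3].

Recursion (1.1) copies a value unchanged along a path, which is very long when $m$ is close to the critical value 1. With optional vertices, every step of this path can introduce an error. An estimate that adds up these errors loses too much near the critical value. We will instead bound the horizontal displacement of the distribution function.

### 1.3. *Main results*

Throughout, $2/3\le\alpha\le1$, $\beta=1-\alpha$, $k_n/n\to\alpha$ and $W_n=W(k_n,n)$. The letter $C$ denotes an absolute constant that may change from line to line.

THEOREM 1.1. *There is a constant $\gamma(\alpha)$ such that $W_n\to\gamma(\alpha)$ in $L^1$.*

To describe the constant, fix $\lambda\ge2$. Let $\mathcal T$ be the random rooted tree in which the weights from each vertex to its children form a rate 1 Poisson process on $(0,\lambda)$. Independently, each vertex is a *source*, a *terminal* or *optional*, with probabilities $1/\lambda$, $\alpha-1/\lambda$ and $\beta$.

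Let $\mathcal D=\{(m,b):0\le b\le m\le\lambda\}$. Given pairs $(m_i,b_i)\in\mathcal D$ at the children of a vertex, put $(m,b)=(0,0)$ if the vertex is a source. Otherwise put
$$
\begin{gathered}
m=\lambda\wedge\min_i\big((w_i+b_i)\vee m_i\big),\qquad G=\sum_i(m_i-b_i-w_i)_+,\\
b=\begin{cases}0&\text{at a terminal},\\ (m-G)_+&\text{at an optional vertex}.\end{cases}
\end{gathered}\tag{1.2}
$$
A law on $\mathcal D$ is a *fixed point* if the pair at the root has this law whenever the pairs at its children are independent samples from it.

THEOREM 1.2. *For every $\lambda\ge2$ there is exactly one fixed point. Let $(m,b)$ and $(m',b')$ be independent samples from it, and put*
$$\gamma_\lambda(\alpha)=\tfrac14\,\mathbb E\big[\big((m\vee m')-b-b'\big)_+^2\big].\tag{1.3}$$
*Then $|\gamma(\alpha)-\gamma_\lambda(\alpha)|\le C\sqrt{(\log\lambda)/\lambda}$.*

COROLLARY 1.3. *For every $\varepsilon>0$, a randomized polynomial-time algorithm finds a tree containing all terminals whose expected weight is at most $\gamma(\alpha)+\varepsilon$ for all large $n$.*

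These results follow from a statement about $\mathcal T$. Assign arbitrary elements of $\mathcal D$ to the vertices at depth $r$, and use (1.2) to compute the pair at the root. Let $\omega_r$ be the supremum of $|m-\tilde m|+|b-\tilde b|$ over all pairs of assignments.

PROPOSITION 1.4. *For every $\lambda\ge2$, $\omega_r\to0$ almost surely as $r\to\infty$.*

### 1.4. *Outline*

Section 2 deduces the main results from Proposition 1.4. Section 3 rewrites (1.2) in monotone form and constructs upper and lower bounds valid for all boundary conditions. Section 4 compares the quantiles of these bounds. Section 5 shows that the bounds coincide.

## 2. Reduction to the tree

In Section 2.1 we replace connectivity by a local constraint. In Section 2.2 we solve the resulting problem on a finite tree, and in Section 2.3 we pass to the limit.

### 2.1. *A local relaxation*

Multiply all weights by $n$ and call them $w_e$. Let $H_n$ be the graph of edges with $w_e<\lambda$, and turn a fixed set of $\lceil n/\lambda\rceil$ terminals into sources.

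A *plan* consists of a vertex set $S$ containing all terminals and sources, together with a choice for each nonsource vertex of $S$. That vertex either pays $\lambda$, or points to a neighbor in $S$ and pays the weight of the edge. Two vertices may not point to each other.

Take a plan of least cost on $H_n$, and let $E_n$ be the set of edges it uses. Put $V_n=n^{-1}\sum_{e\in E_n}w_e$, and let $Z_n$ be the number of components of $(S,E_n)$.

LEMMA 2.1. *We have $V_n\le W_n$ and $\limsup_n\mathbb E(W_n-V_n)\le C\sqrt{(\log\lambda)/\lambda}$.*

PROOF. We first bound the cost of joining a given set, in the original units. Grow the shortest-path tree from a vertex, as in [10]. Vertices are reached in uniform order, independently of the waiting times. With $i$ vertices reached, the mean waiting time is $1/(i(n-i))$. Hence the mean distance to a given set of $j$ other vertices is at most
$$\sum_{i=1}^{n-1}\frac1{i(n-i)}\Big(\frac{n-i}{n-1}\Big)^j\le\frac1{n-1}\sum_{i=1}^{n-1}\frac{e^{-(i-1)(j-1)/n}}{i}\le\frac Cn\log\frac{en}j.$$
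Joining each of $j$ given vertices to the nearest of its predecessors therefore has mean cost at most
$$C\rho(j/n),\qquad \rho(x)=x\log(e/x).\tag{2.1}$$
In particular, $\mathbb EW_n\le C$.

Orient a minimum Steiner tree toward a source. Remove the pointers leaving sources, and replace pointers of weight at least $\lambda$ by payments. This gives a plan of cost at most $nW_n$. Thus $V_n\le W_n$, and in the optimal plan at most $nW_n/\lambda$ vertices pay $\lambda$.

Every component of $(S,E_n)$ contains a source, a paying vertex or a cycle. The expected number of cycles in $H_n$ of length at most $\lambda$ is bounded in $n$, and at most $n/\lambda$ components contain a longer cycle. So $\mathbb EZ_n\le Cn/\lambda$ for large $n$.

We join the components using independent weights, as in [4]. For $0<\delta\le1/2$, represent the weights as
$$w_e=\frac{w'_e}{1-\delta}\wedge\frac{w''_e}{\delta},\tag{2.2}$$
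where $w'$ and $w''$ are independent copies of $w$. Find the optimal plan for $w'$, and join one vertex from each component using $w''$. By (2.1) and the concavity of $\rho$,
$$\mathbb EW_n\le\frac{\mathbb EV_n}{1-\delta}+\frac{C\log\lambda}{\delta\lambda}$$
for large $n$. Take $\delta=\frac12\sqrt{(\log\lambda)/\lambda}$. $\square$

### 2.2. *Plans on a finite tree*

For a finite tree with root $v$, let $B$ be the least cost of a plan. Let $B+b$ be the least cost subject to $v\in S$, and let $B-a$ be the least cost when $v$ is turned into a source. Put $m=a+b$. At a source, $a=b=0$.

Suppose that $v$ is not a source, and use the index $i$ for the subtree of its $i$th child. Allowing that child to point to $v$ saves $g_i=(a_i-w_i)_+$. Thus $B-a=\sum_iB_i-G$, where $G=\sum_ig_i$.

If $v\in S$, then $v$ must pay $\lambda$ or point to a child. Pointing to child $i$ forces that child into $S$ and forfeits $g_i$, so it costs an additional
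$$x_i=w_i+b_i+g_i=(w_i+b_i)\vee m_i.\tag{2.3}$$
Hence $m=\lambda\wedge\min_ix_i$. An optional root may also stay outside $S$, at total cost $\sum_iB_i$, which gives $b=(m-G)_+$. We have obtained (1.2).

Now join two rooted trees by an edge of weight $w$ between their roots. Comparing the three possible states of this edge, we see that an optimal plan uses it if $w<z$ and does not use it if $w>z$, where
$$z=(a-b')\vee(a'-b)=(m\vee m')-b-b'.\tag{2.4}$$

### 2.3. *Proofs of the main results*

PROOF OF THEOREMS 1.1 AND 1.2. An assignment at any depth greater than $r$ induces one at depth $r$. By Proposition 1.4, the pair at the root therefore has a limit that does not depend on the assignments. Its law is a fixed point, since (1.2) is continuous. Assigning independent samples from any fixed point at depth $r$ proves uniqueness.

For an edge $e$ of $H_n$, let $T_e$ consist of all edges having an endpoint at distance less than $r$ from the endpoints of $e$. If $T_e$ is a tree, assign $(0,0)$ to its vertices at depth $r$ and compute (2.4), obtaining $z_r(e)$. Let $E_{n,r}$ be the set of edges for which $T_e$ is a tree and $w_e<z_r(e)$.

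Suppose that $T_e$ is a tree, and freeze the optimal plan outside it. Turn a vertex at depth $r$ into a source if it points along an edge outside $T_e$. Turn any remaining optional vertex at depth $r$ into a terminal if it receives a pointer along such an edge. The restriction of the plan is optimal on $T_e$ with these types.

It follows that $e\in E_n\triangle E_{n,r}$ only if $|w_e-z_r(e)|$ is at most the sum of the values of $\omega_r$ for the two sides of $T_e$. Given $e\in H_n$, these two sides converge in total variation to independent copies of $\mathcal T$ cut at depth $r$. The weight $w_e$ converges to an independent uniform variable on $(0,\lambda)$. Consequently
$$\limsup_{n\to\infty}\frac1n\mathbb E|E_n\triangle E_{n,r}|\le2\,\mathbb E\omega_r.\tag{2.5}$$

The same Poisson approximation, applied to one edge and to two disjoint edges, gives
$$\frac1n\sum_{e\in E_{n,r}}w_e\longrightarrow\frac12\int_0^\lambda w\,\mathbb P(w<z_r)\,dw=\frac14\mathbb E(z_r)_+^2\qquad\text{in }L^2.$$
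Letting $r\to\infty$ and using (2.5), we find that $V_n\to\gamma_\lambda(\alpha)$ in $L^1$. By Lemma 2.1,
$$\limsup_{n\to\infty}\mathbb E|W_n-\gamma_\lambda(\alpha)|\le C\sqrt{(\log\lambda)/\lambda}.$$
Thus $\gamma_\lambda(\alpha)$ is Cauchy as $\lambda\to\infty$, and both theorems follow. $\square$

PROOF OF COROLLARY 1.3. Sample $(w',w'')$ in (2.2) from their conditional law given $w$, and compute $E_{n,r}$ from $w'$. The original terminals lie in at most $Z_n+|E_n\setminus E_{n,r}|$ components of this graph. Join those components by successive shortest paths for $w''$, and take a spanning tree of the component that results.

With $\delta$ as in Lemma 2.1, (2.1) and (2.5) give the required bound on choosing first $\lambda$ and then $r$ large. Neither choice depends on $n$. $\square$

## 3. Upper and lower bounds

The rest of the paper takes place on $\mathcal T$, with $\lambda$ fixed. Quantities without a vertex label refer to the root.

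### 3.1. *Budgets*

For $(m,b)\in\mathcal D$, put
$$a=m-b,\qquad c(t)=(t-b)1_{\{m\le t\}},\quad 0<t<\lambda.$$
We call $c(t)$ the *budget* at level $t$, and $g_i=(a_i-w_i)_+$ the *gain* from child $i$. Given budgets $\mathbf c=(c_i)$ and gains $\mathbf g=(g_i)$, call child $i$ *open* if $w_i\le c_i$. Define
$$\Psi_t(\mathbf c,\mathbf g)=\max_{i\text{ open}}\ t\wedge\Big(c_i-w_i+\sum_{j\ne i}g_j\Big),\qquad\max\varnothing=0.\tag{3.1}$$
This function is nondecreasing and right-continuous in $t$, $\mathbf c$ and $\mathbf g$.

By (2.3), child $i$ is open for $\mathbf c(t)$ exactly when $x_i\le t$. In that case the expression in parentheses in (3.1) equals $t-x_i+G$. So, at a nonsource vertex, (1.2) becomes
$$
\begin{gathered}
m=\operatorname{Leb}\{t\in(0,\lambda):\text{no child is open for }\mathbf c(t)\},\\
(a,c(t))=\begin{cases}\big(m,\ t1_{\{\text{some child is open}\}}\big)&\text{at a terminal},\\ \big(m\wedge G,\ \Psi_t(\mathbf c(t),\mathbf g)\big)&\text{at an optional vertex}.\end{cases}
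\end{gathered}\tag{3.2}
$$
At a source, $m=a=0$ and $c(t)=t$.

### 3.2. *The limiting bounds*

Start at every vertex with $m^-=a^-=0$, $m^+=a^+=\lambda$, $c^-(t)=0$ and $c^+(t)=t$. Update all vertices repeatedly by (3.2), as follows:

1. Put $g_i^\pm=(a_i^\pm-w_i)_+$ and $G^\pm=\sum_ig_i^\pm$.
2. Compute $c^\pm$ from $\mathbf c^\pm$ and $\mathbf g^\pm$.
3. Compute $m^\pm$ from $\mathbf c^\mp$, and then $a^\pm$ from $m^\pm$ and $G^\pm$.

Widening the bounds at a child widens the bounds at its parent. Hence successive bounds are nested. After $r$ updates they enclose the values obtained from every assignment at depth $r$.

From now on, $m^\pm,a^\pm,c^\pm$ denote the limits. They are functions of the subtree of the vertex, and $c^\pm(t)$ is nondecreasing in $t$. For fixed $t$, almost surely no child has $w_i=c_i^\pm(t)$. The limits therefore satisfy the update equation for $c^\pm(t)$ almost surely. By Fubini's theorem and bounded convergence, they also satisfy the equations for $m^\pm$ and $a^\pm$.

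Let $M^\pm$ have the law of $m^\pm$ at a nonsource vertex. Call $t\in(0,\lambda)$ *regular* if it is an atom of neither law. The number of open children is Poisson with mean equal to the expected budget. Thus, for regular $t$,
$$\mathbb Ec^\pm(t)=L\big(\mathbb P(M^\mp\le t)\big),\qquad L(u)=-\log(1-u).\tag{3.3}$$
These expectations lie in $[t/\lambda,t]$, because of the sources.

At a nonoptional vertex,
$$a^\pm=m^\pm,\qquad c^\pm(t)=t1_{\{m^\mp\le t\}}.\tag{3.4}$$
The second identity holds for almost every $t$, and almost surely for each regular $t$. This has the following consequence.

LEMMA 3.1. *Let $v$ be nonoptional, and fix everything outside its subtree. The values of $a^+$ at $v$ and at its ancestors depend on that subtree only through the interval $I_v=[m_v^-,m_v^+]$. They are nondecreasing in $I_v$ with respect to inclusion.*

PROOF. By (3.4), enlarging $I_v$ widens all bounds at $v$. Apply the update equations along the path to the root. Null sets of levels do not affect $m^\pm$ or $a^\pm$. $\square$

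## 4. Comparison of quantiles

Put $X=\mathbb E(a^+-a^-)$, and define
$$q^\pm(u)=\inf\{s:\mathbb P(M^\pm\le s)\ge u\},\qquad J(u)=\int_0^1\frac{1-x}{(1-ux)(2+x)}\,dx.$$

PROPOSITION 4.1. *For $0<u<1$,*
$$q^+(u)-q^-(u)\le\frac{J(u)}{1-\log(3/2)}\,X.\tag{4.1}$$

For most of the proof we fix a regular $t$ and put
$$u=\mathbb P(M^+\le t),\qquad\tau=q^-(u).\tag{4.2}$$
By (3.3), $0<u<1$ and $0<\tau\le t$. We consider an auxiliary budget that combines the lower budgets at terminals with the upper gains everywhere. Section 4.1 shows that its mean exceeds $\mathbb Ec^-(t)$ by at least $(t-\tau)u$. Sections 4.2 and 4.3 bound the excess by a multiple of $Xu$. The factor $u$ then cancels, which makes the estimate uniform near the critical level.

### 4.1. *Rearranging the terminals*

A *marking* $\pi$ assigns 0 or 1 to each nonoptional vertex. For a level $s$, define budgets $\hat c_r=\hat c_r(\pi,s)$ as follows. At a nonoptional vertex $v$, put $\hat c_r=s\pi(v)$ for all $r$. At an optional vertex, put
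$$\hat c_0=s,\qquad\hat c_{r+1}=\Psi_s(\hat{\mathbf c}_r,\mathbf g^+).$$
Write $N_r(\pi,s)=\mathbb E\hat c_r(\pi,s)$.

There is a description in terms of paths. Follow each path from the root until it first meets a nonoptional vertex or reaches depth $r$. Start at its end with budget $s$, and move toward the root. The step from child $i$ requires a budget $c\ge w_i$, and replaces $c$ by $s\wedge(c-w_i+\sum_{j\ne i}g_j^+)$.

For $y>0$, call the path *affordable* if all steps are possible and the final budget is at least $y$. By (3.1), $\hat c_r\ge y$ exactly when some affordable path ends at a marked vertex or at an optional vertex of depth $r$. Whether a path is affordable does not depend on the subtree of its endpoint.

Let $\pi^*(v)=1_{\{m_v^+\le t\}}$.

LEMMA 4.2. *For every $r$, $N_r(\pi^*,\tau)\ge L(u)$.*

PROOF. Define
$$\pi_0=1_{\{m^-<\tau\}},\quad\pi_1=1_{\{m^-\le\tau\}},\quad u_0=\mathbb P(M^-<\tau),\quad u_1=\mathbb P(M^-\le\tau).$$
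For regular $s$, induction on $r$ and (3.4) give $\hat c_r(1_{\{m^-\le s\}},s)\ge c^+(s)$. Take expectations and use (3.3). Letting $s\uparrow\tau$ and using monotonicity gives $N_r(\pi_0,\tau)\ge L(u_0)$. Letting $s\downarrow\tau$ and using right-continuity gives $N_r(\pi_1,\tau)\ge L(u_1)$.

Choose $p\in[0,1]$ with $u=(1-p)u_0+pu_1$. Obtain $\pi$ from $\pi_0$ by also marking each terminal with $m^-=\tau$, independently with probability $p$. A path that succeeds for $\pi_0$ succeeds for $\pi$. A path that succeeds for $\pi_1$ does so for $\pi$ with conditional probability at least $p$. Integrating over $y$ and using the convexity of $L$, we get
$$N_r(\pi,\tau)\ge(1-p)L(u_0)+pL(u_1)\ge L(u).\tag{4.3}$$

It remains to replace $\pi$ by $\pi^*$. Both mark every source, and both mark a terminal with probability $u$. Moreover,
$$\pi(v)>\pi^*(v)\ \Rightarrow\ I_v\supset[\tau,t],\qquad\pi(v)<\pi^*(v)\ \Rightarrow\ I_v\subset[\tau,t].\tag{4.4}$$

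Fix $y>0$. Condition on the finite weighted tree formed by the paths above, on which endpoints are optional, and on the subtrees of those endpoints. The subtrees of the nonoptional endpoints, with their types and marking variables, are independent. We change the rule at these endpoints from $\pi$ to $\pi^*$ one at a time, as in Lindeberg's replacement method.

Consider the change at $v$, and condition also on the data of all other endpoints. This determines whether the path to $v$ is affordable. If it is not, the change has no effect.

Otherwise, let $\phi(I_v)$ be the indicator that no other path succeeds. By Lemma 3.1, $\phi$ is nonincreasing with respect to inclusion. The change increases the conditional probability of $\{\hat c_r\ge y\}$ by
$$\mathbb E\big[\phi(I_v)(\pi^*(v)-\pi(v))\big]=\mathbb E\big[\big(\phi(I_v)-\phi([\tau,t])\big)(\pi^*(v)-\pi(v))\big].$$
This is nonnegative by (4.4). Hence $N_r(\pi^*,\tau)\ge N_r(\pi,\tau)$, and (4.3) completes the proof. $\square$

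LEMMA 4.3. *For every $r\ge1$, $N_r(\pi^*,t)\ge L(u)+(t-\tau)u$.*

PROOF. Keep the marking $\pi^*$ and raise the level from $\tau$ to $t$. No budget decreases. By induction using (3.1), every budget that was positive increases by at least $t-\tau$.

The root is nonoptional and marked with probability at least $\alpha u$. By Lemma 4.2, it is optional and has a positive budget at level $\tau$ with probability
$$\beta\big(1-e^{-N_{r-1}(\pi^*,\tau)}\big)\ge\beta u.$$
So the mean budget increases by at least $(t-\tau)u$. Apply Lemma 4.2 once more. $\square$

### 4.2. *Changing the gains*

We will use the following form of the Mecke formula [11, Theorem 4.1]. Suppose that each child has an old and a new state, determined by its weight and subtree. Switch the children one at a time, in the order of independent uniform labels. The expected total change in a bounded symmetric function of the children is
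$$\mathbb E\int_0^\lambda\delta(w)\,dw.$$
Here $\delta(w)$ is the change caused by switching one *extra* child, with weight $w$ and with an independent subtree and label. At that moment, the states of the original children do not depend on $w$ or on the extra subtree.

We combine this with an elementary bound. If $\phi\ge0$ vanishes on $(-\infty,0)$ and $0\le x\le x'\le\lambda$, then
$$\int_0^\lambda[\phi(x'-w)-\phi(x-w)]\,dw=\int_x^{x'}\phi(y)\,dy\le(x'-x)\sup\phi.\tag{4.5}$$

Let $Y=\Psi_t(\mathbf c^-(t),\mathbf g^-)$, and let $O$ be the event that some child is open for $\mathbf c^-(t)$. Then $\mathbb P(O)=u$. Put
$$D=\mathbb E(t-Y),\qquad D'=\mathbb E[(t-Y)1_O],\qquad\Delta_r=N_r(\pi^*,t)-L(u).$$

LEMMA 4.4. *For every $r$, $\Delta_{r+1}\le\beta D\Delta_r+\beta D'X$.*

PROOF. Abbreviate $\hat c_r=\hat c_r(\pi^*,t)$ and $c^-=c^-(t)$. By (3.4) and induction, $\hat c_r\ge c^-$, with equality at nonoptional vertices. By (3.3), $\Delta_r=\mathbb E(\hat c_r-c^-)$. Therefore
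$$
\begin{aligned}
\Delta_{r+1}={}&\beta\,\mathbb E\big[\Psi_t(\hat{\mathbf c}_r,\mathbf g^+)-\Psi_t(\mathbf c^-,\mathbf g^+)\big]\\
&+\beta\,\mathbb E\big[\Psi_t(\mathbf c^-,\mathbf g^+)-\Psi_t(\mathbf c^-,\mathbf g^-)\big].
\end{aligned}\tag{4.6}
$$
Below, $Y$, $O$ and $G^+$ refer to the original children.

For the first expectation, switch the budgets. The maximum in (3.1) over the original children is at least $Y$, and it does not change when the extra child is switched. Hence $\delta(w)\le\phi(\hat c_r-w)-\phi(c^--w)$, where the budgets are those of the extra child and
$$\phi(x)=1_{\{x\ge0\}}\big((t\wedge(x+G^+))-Y\big)_+\le t-Y.$$
By (4.5) and independence, the first expectation is at most $D\Delta_r$.

For the second expectation, switch the gains. The extra child's gain does not enter its own term in (3.1), so $\delta(w)=0$ outside $O$. On $O$, the maximum over the original children has the form $t\wedge(Y'+g)$. Here $g$ is the extra gain, and $Y'\in[Y,t]$ depends only on the states of the original children. Hence $\delta(w)\le\phi(a^+-w)-\phi(a^--w)$, with
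$$\phi(x)=x_+\wedge(t-Y')\le t-Y.$$
By (4.5), the second expectation is at most $D'X$. $\square$

### 4.3. *Bounds on the coefficients*

LEMMA 4.5. *We have $\beta D\le\log(3/2)$ and $\beta D'\le uJ(u)$.*

PROOF. For $0\le y\le t$, let $f(y)$ be the probability that some child satisfies $c_i^-(t)-w_i\ge t-y$. Then
$$f(y)=1-\exp\big[-\mathbb E(c^-(t)-t+y)_+\big],\qquad f(0)=0,\quad f(t)=u.$$
If there is such a child, then $O$ occurs and $Y\ge t-y$. Distinguishing the types of the root, we obtain, for almost every $y$,
$$f'(y)=(1-f(y))\,\mathbb P(c^-(t)\ge t-y)\ge(1-f(y))(\alpha u+\beta f(y)).\tag{4.7}$$

Now change variables by $f(y)=ux$. By (4.7),
$$D\le\int_0^t(1-f(y))\,dy\le\int_0^1\frac{dx}{\alpha+\beta x}$$
and
$$D'\le\int_0^t(u-f(y))\,dy\le u\int_0^1\frac{(1-x)\,dx}{(1-ux)(\alpha+\beta x)}.$$
Since $\alpha\ge2\beta$, we have $\beta/(\alpha+\beta x)\le1/(2+x)$, and both bounds follow. $\square$

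PROOF OF PROPOSITION 4.1. With $t,u,\tau$ as in (4.2), Lemmas 4.3–4.5 give
$$(t-\tau)u\le\limsup_{r\to\infty}\Delta_r\le\frac{uJ(u)}{1-\log(3/2)}X.\tag{4.8}$$
Fix $p\in(0,1)$, and take a regular $t<q^+(p)$. Then $0<u<p$. Both $q^-$ and $J$ are nondecreasing, so (4.8) implies
$$t\le q^-(p)+\frac{J(p)}{1-\log(3/2)}X.$$
Let $t\uparrow q^+(p)$. $\square$

## 5. Proof of Proposition 1.4

Write $R=\mathbb EM^+-\mathbb EM^-$. Proposition 4.1 bounds $R$ in terms of $X$. We need one more estimate, in the other direction.

LEMMA 5.1. *We have $X\le R+X/2$.*

PROOF. At a source $a^+=a^-$, and at a terminal $a^+-a^-=m^+-m^-$. At an optional vertex,
$$a^+-a^-\le(m^+-m^-)+\big[(m^-\wedge G^+)-(m^-\wedge G^-)\big].\tag{5.1}$$
We estimate the bracket by switching gains, as in Section 4.2.

Adding the extra child can only decrease $m^-$. The increments of $x\mapsto m^-\wedge x$ are therefore bounded by those obtained when $m^-$ is computed from the original children alone. Let $G'\ge G^-$ be their current total gain. Apply (4.5) with
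$$\phi(x)=x_+\wedge(m^--G')_+\le(m^--G^-)_+.$$
This shows that the bracket has mean at most $X\,\mathbb E(m^--G^-)_+$, with the root taken to be optional.

For every nonoptional child $i$, (3.2) and (3.4) give $m^-\le w_i\vee m_i^-=w_i+g_i^-$. Thus $(m^--G^-)_+$ is at most the least weight of a nonoptional child, and it is also at most $\lambda$. These weights form a Poisson process of rate $\alpha$, so $\mathbb E(m^--G^-)_+\le1/\alpha$. Averaging over the type of the root gives $X\le R+(\beta/\alpha)X\le R+X/2$. $\square$

PROOF OF PROPOSITION 1.4. By convexity, $1/(2+x)\le\frac12-\frac x6$ on $[0,1]$. Therefore
$$\int_0^1J(u)\,du=\int_0^1\frac{-(1-x)\log(1-x)}{x(2+x)}\,dx\le\frac{\zeta(2)-1}2-\frac1{24}<0.281.$$
Since $1-\log(3/2)>0.594$, integration of (4.1) gives $R\le0.48X$. By Lemma 5.1, $X\le0.98X$. As $X\le\lambda$, it follows that $X=R=0$.

Hence $m^+=m^-$ and $a^+=a^-$ almost surely. The bounds after $r$ updates enclose the values of $m$ and $a$ for every assignment at depth $r$, and their widths tend to zero. Since $b=m-a$, we conclude that $\omega_r\to0$. $\square$
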